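\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\BE}{\mathsf{E}}
\newcommand{\Sha}{\mathsf{Sha}}
\newcommand{\Sel}{\mathsf{Sel}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\Br}{\mathop{\mathsf{Br}}\nolimits}
\newcommand{\Pic}{\mathop{\mathsf{Pic}}\nolimits}
\newcommand{\Hom}{\mathop{\mathsf{Hom}}\nolimits}
\newcommand{\Ker}{\mathop{\mathsf{Ker}}\nolimits}
\newcommand{\Hilb}{\mathop{\mathsf{Hilb}}\nolimits}
\newcommand{\cores}{\mathop{\mathsf{cores}}\nolimits}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
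\newtheorem{remark}[theorem]{Remark}

\title[Zero-cycles on Enriques surfaces]{On zero-cycles on Enriques surfaces and Artin--Mumford conic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The relative symmetric square of an elliptic pencil on an Enriques surface $S$ is a conic bundle $X$ over a rational surface, and it carries a nontrivial Brauer class $\alpha$. Over every sufficiently large field of characteristic zero we determine, in terms of $X$, the kernel and the image of the descent map defined on zero-cycles of $S$ by the K3 cover. Over a sufficiently large number field we deduce, unconditionally, that a family of local zero-cycles of degree zero which comes from the K3 cover and is orthogonal to the Brauer group is global. More precisely, the defect of the local-global conjecture for zero-cycles on $S$ is a subgroup of index at most two in the group of everywhere locally trivial classes $(a)\cup\alpha$ in the cohomology of the function field of $X$.
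\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an Enriques surface over a field $k$ of characteristic zero, and let $A_0(S)$ be its Chow group of zero-cycles of degree zero. Although $S$ is not uniruled, the following holds.

\begin{theorem}[\cite{BKL}]\label{bkl}
If $k$ is algebraically closed then $A_0(S)=0$.
\end{theorem}

Over other fields this group can be nonzero. Its most visible invariant is the homomorphism
$$
\eta:A_0(S)\to k^*/k^{*2}
$$
given by evaluating the K3 cover. The kernel of $\eta$ is harder to reach, being related to the transcendental Brauer class of $S$.

Ingalls and Kuznetsov \cite{IK} showed that, up to exceptional objects, a nodal Enriques surface has the same derived category as a resolution of the Artin--Mumford double solid \cite{AM}. Much more is known about the arithmetic of conic bundles than about that of Enriques surfaces, so one would like to carry cycles across a relation of this kind. We do this for every Enriques surface, nodal or not.

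Choose an elliptic pencil on $S$ and let $X$ be a smooth projective model of its relative symmetric square. This is a conic bundle over a rational surface, whose geometric Brauer group is generated by a class $\alpha$ of order $2$. We prove that there is a finite extension of the ground field such that, over every field $k$ containing it, the sequence
\begin{equation}\label{main}
A_0(X)\longrightarrow A_0(S)\xrightarrow{\ \eta\ }k^*/k^{*2}\xrightarrow{\ \cup\,\alpha\ }H^3(k(X),\ZZ/2)
\end{equation}
is exact. Thus both the kernel and the image of $\eta$ are governed by a rationally connected threefold.

We apply this to the conjecture of Colliot-Th\'el\`ene, Sansuc, Kato and Saito, known as conjecture~(E) (see \cite{W}). It predicts that over a number field the Brauer--Manin pairing decides which families of local zero-cycles are global. The conjecture is known for many rationally connected varieties \cite{HW}. For surfaces of Kodaira dimension zero, the general results known to us assume the finiteness of Tate--Shafarevich groups or a conjecture on rational points; see \cite{Ie,Ba,CSS} for work in this direction and \cite{Ja} for zero-cycles on certain Enriques surfaces. Using \eqref{main} we prove, with no such assumption, that conjecture~(E) for $S$ holds on the kernel of $\eta$. We also identify its remaining defect, up to index $2$, with the defect of a Hasse principle for the classes $(a)\cup\alpha$.

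This falls short of a proof of conjecture~(E) for Enriques surfaces. The Hasse principle just mentioned is left open, and we need the ground field to be large enough.

The relation between Enriques surfaces and the Artin--Mumford example goes back to Cossec \cite{Co} and Beauville \cite{Be}, and the comparison of an elliptic surface with its Jacobian is the method of \cite{BKL}. Our use of cycles of codimension two follows Bloch, Merkurjev--Suslin \cite{MS} and Colliot-Th\'el\`ene--Raskind \cite{CR}. Kahn \cite{Ka} and Sato--Yamazaki \cite{SY} relate zero-cycles on such surfaces to unramified cohomology of the surface itself and of its products. The additional ingredient here is an operation on Grothendieck groups, suggested by \cite{IK}, which recovers a zero-cycle on $S$ from a one-cycle on $X$ without losing a factor of $2$.

Section~\ref{s-pre} collects the results on cycles that we use. In Section~\ref{s-cb} we construct $X$ and compute its Brauer group. The main results are stated in Section~\ref{s-main} and proved in Section~\ref{s-proof}.

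\section{Preliminaries}\label{s-pre}

All fields have characteristic zero and all cohomology is \'etale. In this section $V$ is a smooth projective geometrically integral variety over $k$. We write $V_K$ for its base change to an extension $K$, and $\bar V$ for its base change to an algebraic closure.

\subsection{Zero-cycles and Grothendieck groups}

\begin{lemma}[\cite{BS}]\label{exponent}
If $A_0(V_K)=0$ for all algebraically closed $K\supset k$, then one positive integer annihilates $A_0(V_K)$ for all $K\supset k$.
\end{lemma}

This applies to geometrically rationally connected varieties and, by Theorem~\ref{bkl}, to Enriques surfaces.

Let $F_i\subset K_0(V)$ be the subgroup generated by the sheaves with support of dimension at most $i$.

\begin{lemma}[{\cite[Chapter 15]{Fu}}]\label{k0}
The assignment $[W]\mapsto[\CO_W]$ defines surjections $\CH_i(V)\to F_i/F_{i-1}$, compatible with field extensions. If $V$ is a surface, then $\CH_0(V)\to F_0$ is an isomorphism, and $F_0$ consists of the classes of rank zero and trivial determinant.
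\end{lemma}

Since $\Pic V\to\Pic\bar V$ is injective, for a surface we obtain
\begin{equation}\label{kerk0}
\Ker\big(K_0(V)\to K_0(\bar V)\big)\subset A_0(V).
\end{equation}

\subsection{Torsion cycles of codimension two}

Let $NH^3(V)\subset H^3(V,\QQ/\ZZ(2))$ be the group of classes vanishing at the generic point. By \cite{BO} such a class vanishes on every local ring of $V$, and hence at every rational point.

\begin{theorem}[\cite{MS,CR}]\label{bms}
There is a surjection
$$
\delta:NH^3(V)\to\CH^2(V)_{\mathrm{tors}},
$$
compatible with field extensions. It is bijective if $k$ is algebraically closed.
\end{theorem}

Indeed, the kernel of $\delta$ is $H^1_{\mathrm{Zar}}(V,\mathcal{K}_2)\otimes\QQ/\ZZ$, which vanishes over an algebraically closed field by \cite[Theorem 2.2]{CR}. We will also use another consequence of \cite{MS}: for every field $K$ the map $H^3(K,\ZZ/2)\to H^3(K,\QQ/\ZZ(2))$ is injective.

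\subsection{The Brauer--Manin pairing}

Let $k$ be a number field. For a place $v$ put $V_v=V_{k_v}$. Evaluating Brauer classes and summing the local invariants gives a complex
\begin{equation}\label{complex}
A_0(V)\to\prod_vA_0(V_v)\to\Hom(\Br V,\QQ/\ZZ).
\end{equation}
We denote its homology by $\BE(V)$.

Conjecture~(E) is usually stated for completions of the groups $\CH_0$, with norms factored out at the infinite places. Suppose that $V$ has a rational point and satisfies the hypothesis of Lemma~\ref{exponent}. Then $\CH_0=\ZZ\oplus A_0$ over every extension. Neither modification changes $A_0$, and the summand $\ZZ$ is dealt with by class field theory. So for such $V$ the conjecture says that $\BE(V)=0$.

\begin{theorem}[{\cite[Section 8]{HW}}]\label{hw}
If $V$ is birational over a number field $k$ to a conic bundle over $\PP^n_k$, then conjecture~{\rm(E)} holds for $V$.
\end{theorem}

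\section{The conic bundle of an elliptic pencil}\label{s-cb}

We use the following standard facts about an Enriques surface over an algebraically closed field (see \cite{CD}). Its Brauer group is $\ZZ/2$ and its Picard group is $\ZZ^{10}\oplus\ZZ/2$. It has an elliptic pencil. Each such pencil has exactly two multiple fibers, both double, and the difference of their halves is the canonical class. The generic fiber has a divisor of degree $2$, and the Jacobian fibration is a rational surface.

\subsection{The construction}

Let $\pi:S\to\PP^1$ be an elliptic pencil defined over $k$, with double fibers over $t=0$ and $t=\infty$. The divisor of $t$ on $S$ is even, so adjoining $\sqrt t$ gives an \'etale double cover $Y\to S$, which is a K3 surface. Evaluating its class in $H^1(S,\mu_2)$ defines
$$
\eta:\CH_0(S)\to k^*/k^{*2}.
$$
For a closed point $P$ outside the double fibers, $\eta(P)$ is the norm of $t(P)$.

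Let $U\subset\PP^1$ be the open set over which $\pi$ is smooth, and put
$$
X_U=\Hilb^2(S_U/U),\qquad J_U=\Pic^2(S_U/U).
$$
The Abel map $X_U\to J_U$ is a smooth conic bundle. Geometrically $J_U$ is isomorphic to $\Pic^0(S_U/U)$, so it is a geometrically rational surface.

Let $X$ be a projective resolution of the closure of $X_U$ in $\Hilb^2(S/\PP^1)$ which is an isomorphism over $X_U$. By \cite{GHS} the threefold $\bar X$ is rationally connected. In particular it is simply connected, $\Pic\bar X$ is a lattice, and $A_0(\bar X)=0$.

Let $Z\subset X\times S$ be the universal subscheme, with projections
$$
X\xleftarrow{\ p\ }Z\xrightarrow{\ q\ }S.
$$
The map $p$ is finite and flat of degree $2$. Over $U$ we have $Z=S_U\times_US_U$, with $p(P,Q)=P+Q$ and $q(P,Q)=P$. The correspondence $Z$ gives homomorphisms
\begin{gather*}
Z_*:\CH_0(X)\to\CH_0(S),\qquad Z^*:\CH_0(S)\to\CH^2(X),\\
Z^*=\cores_p\circ q^*:\Br S\to\Br X.
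\end{gather*}
The first and the last are adjoint for the evaluation pairings. Moving a zero-cycle into $X_U$ and noting that $t(P)t(Q)=t(P)^2$ on $Z$, we see that
\begin{equation}\label{etaz}
\eta\circ Z_*=1.
\end{equation}

\subsection{The Brauer group}

\begin{proposition}\label{brauer}
If $k$ is algebraically closed, then $Z^*:\Br S\to\Br X$ is an isomorphism. In particular $\Br X\cong\ZZ/2$.
\end{proposition}

\begin{proof}
Let $F=k(t)$ and let $C$ be the generic fiber of $\pi$. The generic fiber of $X$ is the symmetric square $C^{(2)}$. We have $\Br S\subset\Br C$ and $\Br X\subset\Br C^{(2)}$.

We first check that $Z^*:\Br C\to\Br C^{(2)}$ is bijective. Over $\bar F$ both Brauer groups vanish, and $F$ has cohomological dimension $1$. So the Hochschild--Serre spectral sequence identifies our map with
$$
H^1(F,\Pic\bar C)\to H^1(F,\Pic\bar C^{(2)}).
$$
The map on Picard groups is an isomorphism on $\Pic^0$. The N\'eron--Severi group of the ruled surface $\bar C^{(2)}$ has a basis formed by the section $h=P+\bar C$ and the fiber $f$. A point of $\bar C$ goes to $h$, and the line bundle $L=(\det p_*\CO_Z)^{-1}$, which is half the diagonal, has class $2h-f$. Thus
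$$
\Pic\bar C^{(2)}=\Pic\bar C\oplus\ZZ L
$$
as Galois modules. Since $H^1(F,\ZZ)=0$, the map is bijective.

It remains to show that if $\gamma\in\Br C$ and $Z^*\gamma\in\Br X$, then $\gamma\in\Br S$. By purity it is enough to show that $\gamma$ has zero residue along each component $D$ of a fiber of $\pi$. Let $m$ be the multiplicity of $D$, let $\kappa=k(D)$, and let $s$ be a coordinate at $\pi(D)$. Choose a coefficient field containing $k$ in the completion $K'$ of $k(S)$ along $D$. Then $K'$ is a totally ramified extension of degree $m$ of $K=\kappa((s))$.

The tautological $K'$-point of $C$ gives a divisor $z'$ of degree $m$ on $C_K$. A germ of a curve transversal to $D$ at a general point gives a divisor $z''$ of degree $m$ on $C_{k((s))}$. Let $B$ be a divisor of degree $2$ on $C$. By Riemann--Roch, $z'-z''+B$ is linearly equivalent to an effective divisor on $C_K$, that is, to a point $x\in X(K)$. Since $\Br k((s))=0$, the divisors $z''$ and $B$ pair trivially with $\gamma$. Hence
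$$
(Z^*\gamma)(x)=\cores_{K'/K}(\gamma_{K'}).
$$
The left side has zero residue, because $x$ extends to a $\kappa[[s]]$-point of $X$. The residue of the right side is the residue of $\gamma$ along $D$, because $K'$ and $K$ have the same residue field.
\end{proof}

\subsection{Split surfaces}

\begin{definition}\label{split}
The surface $S$, with the pencil $\pi$ and the model $X$ as above, is {\sf split} over $k$ if
\begin{enumerate}
\item $S$ and $X$ have $k$-points $s_0$ and $x_0$, and $J_U$ is rational over $k$;
\item the Galois group acts trivially on $\Pic\bar S$ and on $\Pic\bar X$;
\item some class $\alpha_S\in\Br S$ is nonzero in $\Br\bar S$.
\end{enumerate}
\end{definition}

These conditions involve finitely many geometric data. So every Enriques surface becomes split over a finite extension, and it stays split over all further extensions, algebraic or not.

For a split surface put
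$$
\alpha=Z^*\alpha_S-(Z^*\alpha_S)(x_0)\in\Br X.
$$
By Proposition~\ref{brauer} and the vanishing of $H^1(k,\Pic\bar X)$ we have
\begin{equation}\label{brx}
\Br X=\Br k\oplus(\ZZ/2)\alpha.
\end{equation}
Similarly $H^1(k,\Pic\bar S)=k^*/k^{*2}$, and the element $b$ is represented by the quaternion class $(b,t)$, the cup product of $b$ with the class of $Y$. Therefore
\begin{equation}\label{brs}
\Br S=\Br k+\{(b,t)\mid b\in k^*\}+\ZZ\alpha_S,
\end{equation}
and $2\alpha_S$ lies in the sum of the first two terms.

\section{Zero-cycles and the local-global conjecture}\label{s-main}

The question behind this paper is the following case of conjecture~(E).

\begin{conjecture}\label{conj}
If $S$ is a split Enriques surface over a number field, then $\BE(S)=0$.
\end{conjecture}

Our results on it rest on a statement valid over any field. Put
$$
N(k)=\{a\in k^*/k^{*2}\mid(a)\cup\alpha=0\text{ in }H^3(k(X),\ZZ/2)\}.
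$$

\begin{theorem}\label{thm-exact}
Let $S$ be a split Enriques surface over a field $k$ of characteristic zero. Then $\eta$ induces an isomorphism
$$
A_0(S)/Z_*A_0(X)\cong N(k).
$$
In other words, the sequence~\eqref{main} is exact.
\end{theorem}

For a number field $k$ put
$$
\Sel=\{a\in k^*/k^{*2}\mid a\in N(k_v)\text{ for all }v\},\qquad\Sha=\Sel/N(k).
$$
Thus $\Sha$ is the group of classes $(a)\cup\alpha\in H^3(k(X),\ZZ/2)$ which vanish over every $k_v(X)$.

\begin{theorem}\label{thm-global}
Let $S$ be a split Enriques surface over a number field $k$.
\begin{enumerate}
\item Let $(z_v)\in\prod_vA_0(S_v)$ be orthogonal to $\Br S$. There is a unique $a\in\Sel$ with $\eta(z_v)=a$ for all $v$. The family $(z_v)$ comes from $A_0(S)$ if and only if $a\in N(k)$.
\item The group $\Sha$ is finite, and the resulting embedding $\BE(S)\to\Sha$ has index at most $2$. It is an isomorphism if $\alpha$ pairs nontrivially with $A_0(X_v)$ for some $v$.
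\end{enumerate}
\end{theorem}

Taking $a=1$ and using~\eqref{brs} we obtain the following

\begin{corollary}\label{cor}
In the same setting, a family $(z_v)\in\prod_vA_0(S_v)$ with $\eta(z_v)=1$ for all $v$ comes from $A_0(S)$ if and only if it is orthogonal to $\alpha_S$. In particular, if a family of local zero-cycles of degree zero on the K3 surface $Y$ is orthogonal to $\Br Y$, then its image on $S$ is global.
\end{corollary}

\begin{remark}
Let $\Sigma$ be the set of places $v$ at which $\alpha_S$ pairs nontrivially with $\Ker(\eta:A_0(S_v)\to k_v^*/k_v^{*2})$. By Corollary~\ref{cor}, every subset of $\Sigma$ of even cardinality is the ramification set of $\alpha_S(z)\in\Br k$ for some $z\in A_0(S)$. So reciprocity is the only constraint on the transcendental invariants of cycles in the kernel of $\eta$.
\end{remark}

Both theorems are proved in the next section.

\section{One-cycles on the conic bundle}\label{s-proof}

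Throughout this section $S$ is split, and
$$
Q(k)=A_0(S)/Z_*A_0(X),\qquad T(k)=\Ker\big(\CH^2(X)\to\CH^2(\bar X)\big).
$$
We look at $T(k)$ in two ways. Its elements are one-cycles, and this gives a surjection onto $Q(k)$. They are also torsion cycles of codimension two, and this relates them to $N(k)$. We then identify the composite map by passing to the generic point of $S$.

\subsection{Relation to the Enriques surface}

Consider the homomorphism
$$
\Psi=q_*p^*:K_0(X)\to K_0(S),
$$
where the pushforward is derived. On the classes of zero-cycles it agrees with $Z_*$.

\begin{lemma}\label{curve}
Let $P\in S_U(k)$, let $E$ be the fiber of $\pi$ through $P$, and let $C_P=P+E\subset X_U$. Then
$$
Z^*[P]=[C_P],\qquad\Psi[\CO_{C_P}]=[\CO_E]-[\CO_P].
$$
\end{lemma}

\begin{proof}
The map $q$ is smooth over $S_U$, and $p$ maps $q^{-1}(P)=P\times E$ isomorphically onto $C_P$. This gives the first formula. The scheme $p^{-1}(C_P)$ is the reduced divisor $(P\times E)\cup(E\times P)$ in $E\times E$. Hence
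$$
p^*[\CO_{C_P}]=[\CO_{P\times E}]+[\CO_{E\times P}]-[\CO_{(P,P)}].
$$
Under $q_*$ the three terms go to $\chi(\CO_E)[\CO_P]=0$, to $[\CO_E]$, and to $-[\CO_P]$.
\end{proof}

\begin{proposition}\label{psi}
There is a homomorphism $\psi:T(k)\to Q(k)$, compatible with field extensions, such that
$$
\psi(Z^*z)=-z\qquad\text{for all }z\in A_0(S).
$$
In particular $\psi$ is surjective.
\end{proposition}

\begin{proof}
Let $w\in T(k)$. Lift its class in $F_1/F_0$ to $\tilde w\in F_1\subset K_0(X)$. After adding a multiple of $[\CO_{x_0}]$ we may assume that $\chi(\tilde w)=0$. Such a lift is unique up to the image of $A_0(X)$. Over $\bar k$ it becomes the class of a zero-cycle of degree zero, and therefore vanishes. By~\eqref{kerk0} we have $\Psi(\tilde w)\in A_0(S)$. We define $\psi(w)$ to be its class in $Q(k)$. This is additive and compatible with field extensions.

Now let $z\in A_0(S)$. Then $Z^*z\in T(k)$ by Theorem~\ref{bkl}. By the moving lemma we can write $z=\sum n_PP$ with closed points $P\in S_U$. For each $P$ form the curve $C_P$ over the residue field $k(P)$ and push its structure sheaf forward to $X$. These curves have genus one, so $\tilde w=\sum n_P[\CO_{C_P}]$ is a lift of $Z^*z$ with $\chi(\tilde w)=0$. Applying Lemma~\ref{curve} over each $k(P)$ and pushing forward to $S$, we get
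$$
\Psi(\tilde w)=\pi^*(\pi_*z)-z.
$$
The first term is zero, since $\pi_*z$ has degree zero on $\PP^1$.
\end{proof}

\subsection{Relation to the Brauer class}

Lift $\alpha$ to $\tilde\alpha\in H^2(X,\mu_2)$, and use the same lift over all extensions of $k$. It vanishes at $x_0$, because $H^2(k,\mu_2)\subset\Br k$. For $a\in k^*/k^{*2}$ we regard $(a)\cup\tilde\alpha$ as a class in $H^3(X,\QQ/\ZZ(2))$. It vanishes over $\bar k$, and it belongs to $NH^3(X)$ exactly when $a\in N(k)$. So we can define
$$
\lambda:N(k)\to Q(k),\qquad\lambda(a)=\psi\,\delta\big((a)\cup\tilde\alpha\big).
$$
This is a homomorphism compatible with field extensions.

\begin{proposition}\label{onto}
The map $\lambda$ is surjective.
\end{proposition}

\begin{proof}
Let $M\subset NH^3(X)$ be the subgroup of classes which vanish in $H^3(\bar X,\QQ/\ZZ(2))$. The group $T(k)$ is torsion by the transfer argument. So by Theorem~\ref{bms} each of its elements lifts to $NH^3(X)$. Since $\delta$ is injective over $\bar k$, the lift lies in $M$. Thus $\psi\delta:M\to Q(k)$ is surjective by Proposition~\ref{psi}.

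Let us compute $M$. The class $\tilde\alpha$ splits the Kummer sequence
$$
0\to\Pic\bar X\otimes\QQ/\ZZ\to H^2(\bar X,\QQ/\ZZ(1))\to\Br\bar X\to0.
$$
Since $\Pic X=\Pic\bar X$, we get an isomorphism of Galois modules
$$
H^2(\bar X,\QQ/\ZZ(2))\cong\big(\Pic X\otimes\QQ/\ZZ(1)\big)\oplus\mu_2.
$$
Consequently
\begin{equation}\label{h1}
H^1\big(k,H^2(\bar X,\QQ/\ZZ(2))\big)\cong\big(\Pic X\otimes k^*\otimes\QQ/\ZZ\big)\oplus k^*/k^{*2}.
\end{equation}
We have $H^1(\bar X,\QQ/\ZZ(2))=0$. So by the Hochschild--Serre spectral sequence, a class in $H^3(X,\QQ/\ZZ(2))$ which vanishes over $\bar k$ is determined, up to $H^3(k,\QQ/\ZZ(2))$, by its image in~\eqref{h1}.

Both summands of~\eqref{h1} lift by cup products. The first lifts to the image $D$ of the map
$$
\Pic X\otimes H^1(k,\QQ/\ZZ(1))\to H^3(X,\QQ/\ZZ(2)),\qquad L\otimes b\mapsto b\cup c_1(L).
$$
The group $D$ is divisible and is contained in $M$. The second summand lifts to the classes $(a)\cup\tilde\alpha$. Hence every $\xi\in M$ has the form
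$$
\xi=\xi_0+\xi_1+(a)\cup\tilde\alpha,\qquad\xi_0\in H^3(k,\QQ/\ZZ(2)),\quad\xi_1\in D.
$$
Evaluation at $x_0$ gives $\xi_0=0$. Restriction to the generic point then gives $a\in N(k)$.

Finally, $Q(k)$ has finite exponent by Lemma~\ref{exponent}, so $\psi\delta$ vanishes on the divisible group $D$. Therefore $\psi\delta(\xi)=\lambda(a)$.
\end{proof}

\subsection{The generic point}

By~\eqref{etaz} the map $\eta$ is defined on $Q(k)$.

\begin{proposition}\label{identity}
For every $a\in N(k)$ we have $\eta\lambda(a)=a$.
\end{proposition}

\begin{proof}
For each extension $K\supset k$ put $\theta=\eta\lambda:N(K)\to K^*/K^{*2}$. These homomorphisms are compatible with field extensions. A class $c\in N(K)$ becomes trivial over $K(\sqrt c)$, hence so does $\theta(c)$. By Kummer theory
\begin{equation}\label{two}
\theta(c)\in\{1,c\}.
\end{equation}

Now take $K=k(S)$. Let $z\in A_0(S_K)$ be the difference of the generic point and $s_0$, and put $b=\eta(z)$. Up to a constant, $b$ is the class of $t$. The cover $Y$ is geometrically connected, so $b$ is not in the image of $k^*/k^{*2}$.

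By Proposition~\ref{onto} over $K$, the class of $z$ is $\lambda(c)$ for some $c\in N(K)$. Then $\theta(c)=b\ne1$, and~\eqref{two} forces $c=b$. Thus $b\in N(K)$ and $\theta(b)=b$.

For $a\in N(k)$ apply~\eqref{two} to $ab\in N(K)$. It gives $\theta(a)\,b\in\{1,ab\}$. The first case is impossible, because $\theta(a)$ comes from $k$ and $b$ does not. So $\theta(a)=a$ in $K^*/K^{*2}$. Since $k$ is algebraically closed in $K$, the same equality holds in $k^*/k^{*2}$.
\end{proof}

\subsection{The proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm-exact}]
The map $\lambda:N(k)\to Q(k)$ is surjective by Proposition~\ref{onto}. By Proposition~\ref{identity} its composition with $\eta$ is the inclusion $N(k)\subset k^*/k^{*2}$. Hence $\lambda$ is bijective and $\eta$ is its inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-global}]
Step 1. Outside a finite set of places, $Y\to S$ extends to an \'etale cover of a smooth proper model. At these places $\eta(A_0(S_v))$ consists of classes of units. By Theorem~\ref{thm-exact} we have $\eta(A_0(S_v))=N(k_v)$. So the elements of $\Sel$ have even valuation outside a fixed finite set, and $\Sel$ is finite.

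Step 2. Let $(z_v)$ be orthogonal to $\Br S$. Pairing with $(b,t)$ shows that the product of the Hilbert symbols $(b,\eta(z_v))_v$ is trivial for every $b\in k^*$. By Step~1 the family $(\eta(z_v))$ is represented by an id\`ele. By class field theory it comes from a unique $a\in k^*/k^{*2}$, and clearly $a\in\Sel$. If $(z_v)$ is global, then $a\in\eta(A_0(S))=N(k)$.

Step 3. Conversely, suppose that $a\in N(k)$. By Theorem~\ref{thm-exact} there is $z\in A_0(S)$ with $\eta(z)=a$. Applying the same theorem over each $k_v$, we write
$$
z_v-z=Z_*y_v,\qquad y_v\in A_0(X_v).
$$
The family $(z_v-z)$ is orthogonal to $\alpha_S$, so $(y_v)$ is orthogonal to $\alpha$. By~\eqref{brx} it is orthogonal to all of $\Br X$. Since $J_U$ is rational over $k$, Theorem~\ref{hw} gives $\BE(X)=0$. Hence $(y_v)$ comes from some $y\in A_0(X)$, and $(z_v)$ comes from $z+Z_*y$. This proves (1) and gives the embedding $\BE(S)\to\Sha$.

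Step 4. Let $G$ be the group of families $(z_v)\in\prod_vA_0(S_v)$ for which $(\eta(z_v))$ comes from $k^*/k^{*2}$. By Theorem~\ref{thm-exact} the map $G\to\Sel$ is surjective. All elements of $G$ are orthogonal to $\Br k$ and to the classes $(b,t)$. By~\eqref{brs}, pairing with $\alpha_S$ is therefore a homomorphism $G\to\frac12\ZZ/\ZZ$, whose kernel is the group of families orthogonal to $\Br S$. So the image of $\BE(S)$ in $\Sha$ has index at most $2$.

Finally, suppose that $\alpha$ pairs nontrivially with some $y_v\in A_0(X_v)$. Adding $Z_*y_v$ at the single place $v$ changes the pairing of a family with $\alpha_S$, and by~\eqref{etaz} it does not change its image in $\Sel$. In this case $\BE(S)\to\Sha$ is surjective.
\end{proof}

\end{document}
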